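# Short proofs of the structure theorems for $n$-cotorsion pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive the general theorems of Huerta, Mendoza and Pérez on $n$-cotorsion pairs from two short lemmas. These theorems are the characterisation of left $n$-cotorsion pairs, the correspondence with cluster tilting subcategories, the horseshoe theorem, and the passage to and from chain complexes. For $n\ge2$, the first part of their final theorem on complexes needs no construction of resolutions. Its other parts are false as stated. Our counterexample also answers Gillespie's question for bicomplete abelian categories in the negative.

## 1. Introduction

### Definitions

Throughout, $\mathcal C$ is an abelian category, $n\ge1$, and classes of objects are closed under isomorphism. Ext means Yoneda Ext, and we use its functoriality and long exact sequences [ML, Ch. XII].

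Write ${}^{\perp_i}\mathcal B=\{X:\operatorname{Ext}^i(X,\mathcal B)=0\}$, and define $\mathcal B^{\perp_i}$ dually. The class $\mathcal B^\wedge_k$ consists of the objects $Y$ admitting an exact sequence
$$0\to B_m\to\cdots\to B_0\to Y\to0,\qquad m\le k,\quad B_j\in\mathcal B.$$
The class $\mathcal B^\vee_k$ is defined dually.

Following [HMP], $(\mathcal A,\mathcal B)$ is a **left $n$-cotorsion pair** if:

1. $\mathcal A$ is closed under direct summands;
2. $\operatorname{Ext}^i(\mathcal A,\mathcal B)=0$ for $1\le i\le n$;
3. every $C\in\mathcal C$ admits an exact sequence
$$0\to K\to A\to C\to0,\qquad A\in\mathcal A,\quad K\in\mathcal B^\wedge_{n-1}.\tag{$*$}$$

The pair is **hereditary** if also $\operatorname{Ext}^{n+1}(\mathcal A,\mathcal B)=0$. Right $n$-cotorsion pairs are defined dually, and an **$n$-cotorsion pair** is both left and right.

An **$\mathcal A$-precover** of $C$ is a map $A\to C$ with $A\in\mathcal A$ through which every such map factors. A pair $(\mathcal A,\mathcal K)$ is a **complete left cotorsion pair** if $\mathcal A={}^{\perp_1}\mathcal K$ and every object has an epic $\mathcal A$-precover with kernel in $\mathcal K$.

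### Previous work

Statements and numbers from [HMP] refer to its 2019 arXiv version. That paper does not label a single main theorem. Its stated main purpose, the relation with complete cotorsion pairs, is achieved in Theorem 2.7. Its other theorems on general abelian categories are 3.5, 4.11, 5.26, 6.8 and 6.10. We treat all six.

Zhou [Z] reproved the equivalences in Theorems 2.7 and 5.26 for extriangulated categories, by the same method. Resolving by successive cluster tilting approximations goes back to Iyama [I]. The one-step horseshoe argument using $\operatorname{Ext}^2$ is also known; see [AR], [AA, Theorem 3.1] and [Š, Lemma 6.20].

The proof of Theorem 6.10 relies on a construction of Yang and Ding [YD]. Herbera, Pitsch, Saorín and Virili [HPSV] found a gap in that construction and left open whether its conclusion holds.

### What is new

| Theorem in [HMP] | Proof there | Here |
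|---|---|---|
| 2.7 and 5.26 | Separate dimension-shifting arguments and auxiliary results | The two directions of one equivalence (§2) |
| 3.5 | Three pullback or pushout diagrams | The snake lemma (§3) |
| 4.11 | Seven further diagrams and matrix computations, written only for $n=2$ | One lemma iterated, for all $n$ (§3) |
| 6.8 | Enough injectives and Gillespie's Ext comparisons | A retraction argument, with no injectives (§4) |
| 6.10(1), $n\ge2$ | Theorem 4.11, lemmas on complexes, and [YD] | The hypotheses force the trivial pair (§4) |
| Rest of 6.10 | The same method | False as stated (§5) |

The main simplification comes from one observation. The hypothesis $\operatorname{Ext}^1(\mathcal B,\mathcal B^\wedge_{n-1})=0$ in Theorems 4.11 and 6.10 says exactly that $\mathcal B\subseteq\mathcal A$. This makes all stages of the horseshoe construction identical, and it removes the need for any construction in Theorem 6.10(1) when $n\ge2$.

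For Theorem 2.7 taken alone the gain is small. Its known proof, dimension shifting followed by a splitting, is already close to minimal. We condense it and share its only lemma with Theorem 5.26, but we have not found a different, simpler mechanism.

## 2. The characterisation theorem and cluster tilting

For a class $\mathcal X$, put
$$T_j=\{Y:\operatorname{Ext}^i(\mathcal X,Y)=0\text{ for }1\le i\le j\},$$
so that $\mathcal C=T_0\supseteq T_1\supseteq\cdots$.

**Lemma 1.** Let $0\to K\to P\to Y\to0$ be exact, with $P\in T_{j+1}$. Then
$$K\in T_{j+1}\iff Y\in T_j\text{ and every map }X\to Y\text{ with }X\in\mathcal X\text{ lifts to }P.$$
Consequently, for $0\le k\le N$,
$$\mathcal B\subseteq T_N\ \Longrightarrow\ \mathcal B^\wedge_k\subseteq T_{N-k}.\tag{1}$$

*Proof.* For $X\in\mathcal X$, the long exact sequence identifies $\operatorname{Ext}^1(X,K)$ with the cokernel of $\operatorname{Hom}(X,P)\to\operatorname{Hom}(X,Y)$. It also identifies $\operatorname{Ext}^{i+1}(X,K)$ with $\operatorname{Ext}^i(X,Y)$ for $1\le i\le j$. This is the equivalence. Its forward direction, with $P\in\mathcal B$ and $K\in\mathcal B^\wedge_{k-1}$, gives (1) by induction on $k$. ∎

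**Theorem 2** ([HMP, Theorem 2.7]). The following are equivalent.

- (a) $(\mathcal A,\mathcal B)$ is a left $n$-cotorsion pair.
- (b) $\mathcal A=\bigcap_{i=1}^n{}^{\perp_i}\mathcal B$, and every object admits a sequence $(*)$.

In that case $(\mathcal A,\mathcal B^\wedge_{n-1})$ is a complete left cotorsion pair.

*Proof.* Since Ext is additive, (b) implies (a). Assume (a). Then
$$\mathcal A\ \subseteq\ \bigcap_{i=1}^n{}^{\perp_i}\mathcal B\ \subseteq\ {}^{\perp_1}(\mathcal B^\wedge_{n-1})\ \subseteq\ \mathcal A.$$
The first inclusion is part of the definition. The second is (1), with $\mathcal X$ the intersection, $N=n$ and $k=n-1$. The third holds because $(*)$ splits when $C\in{}^{\perp_1}(\mathcal B^\wedge_{n-1})$. So all three classes coincide. In particular $\operatorname{Ext}^1(\mathcal A,K)=0$ in $(*)$, so $A\to C$ is a precover. ∎

Two consequences will be used below. The class $\mathcal A$ is closed under extensions, and
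$$\operatorname{Ext}^1(\mathcal B,\mathcal B^\wedge_{n-1})=0\iff\mathcal B\subseteq\mathcal A.\tag{2}$$

A class $\mathcal D$ is **$(n+1)$-cluster tilting** if every object has a $\mathcal D$-precover and a $\mathcal D$-preenvelope (the dual notion), and
$$\mathcal D=\bigcap_{i=1}^n{}^{\perp_i}\mathcal D=\bigcap_{i=1}^n\mathcal D^{\perp_i}.$$

**Theorem 3** ([HMP, Theorem 5.26]). Let $\mathcal C$ have enough projectives and injectives. Then $(\mathcal D,\mathcal D)$ is an $n$-cotorsion pair if and only if $\mathcal D$ is $(n+1)$-cluster tilting. In that case $\mathcal C=\mathcal D^\wedge_n=\mathcal D^\vee_n$.

*Proof.* The forward implication is Theorem 2 and its dual.

Conversely, take $\mathcal X=\mathcal D$, so that $T_n=\mathcal D$. Precovers are epic because $\mathcal D$ contains the projectives. By Lemma 1, for $j<n$ the kernel of a $\mathcal D$-precover of an object of $T_j$ lies in $T_{j+1}$. Starting from any $C\in T_0$ and taking $n$ successive precovers therefore gives an exact sequence
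$$0\to D_n\to\cdots\to D_0\to C\to0,\qquad D_j\in\mathcal D.$$
Hence Theorem 2(b) holds and $\mathcal C=\mathcal D^\wedge_n$. The other half is dual. ∎

## 3. The horseshoe theorems

**Lemma 4.** Let $\varepsilon:0\to X\to Y\to Z\to0$ be exact. Let $p:P\to X$ and $q:Q\to Z$ be epimorphisms with $\operatorname{Ext}^2(Q,\ker p)=0$. Then there are an exact sequence $\eta:0\to P\to R\to Q\to0$ and a morphism $(p,r,q):\eta\to\varepsilon$ such that $r$ is epic and
$$0\to\ker p\to\ker r\to\ker q\to0$$
is exact.

*Proof.* The map $p_*:\operatorname{Ext}^1(Q,P)\to\operatorname{Ext}^1(Q,X)$ is onto, so choose $\eta$ with $p_*\eta=q^*\varepsilon$. The composite $\eta\to p_*\eta\cong q^*\varepsilon\to\varepsilon$ has outer components $p$ and $q$. Apply the snake lemma. ∎

**Corollary 5** ([HMP, Theorem 3.5]). Let $k\ge1$. Suppose that $\operatorname{Ext}^i(\mathcal A,\mathcal B)=0$ for $1\le i\le k+1$, and that $\mathcal A$ and $\mathcal B^\wedge_{k-1}$ are closed under extensions. Then the class of objects having an epic $\mathcal A$-precover with kernel in $\mathcal B^\wedge_{k-1}$ is closed under extensions.

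(In the case $n=1$ of [HMP, Theorem 3.5], the proof there uses the vanishing of both $\operatorname{Ext}^1$ and $\operatorname{Ext}^2$. We read its hypothesis accordingly.)

*Proof.* By (1), $\operatorname{Ext}^i(\mathcal A,\mathcal B^\wedge_{k-1})=0$ for $i=1,2$. Apply Lemma 4 to such precovers of the two ends of an extension. Then $R\in\mathcal A$ and $\ker r\in\mathcal B^\wedge_{k-1}$. The map $r$ is a precover since $\operatorname{Ext}^1(\mathcal A,\ker r)=0$. ∎

An **$(\mathcal A,\mathcal B)$-resolution** of $X$ will mean an exact sequence
$$0\to P_n\to\cdots\to P_0\to X\to0,\qquad P_0\in\mathcal A,\quad P_1,\dots,P_n\in\mathcal B.$$
Its syzygies are $X_0=X$ and $X_{i+1}=\ker(P_i\to X_i)$.

**Theorem 6** ([HMP, Theorem 4.11 and Remark 4.12]). Let $(\mathcal A,\mathcal B)$ be a hereditary left $n$-cotorsion pair with $\mathcal B$ closed under extensions. If $n\ge2$, assume $\operatorname{Ext}^1(\mathcal B,\mathcal B^\wedge_{n-1})=0$.

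Let $\varepsilon_0:0\to X\to Y\to Z\to0$ be exact, and let $P_\bullet$ and $Q_\bullet$ be $(\mathcal A,\mathcal B)$-resolutions of $X$ and $Z$. Then $\varepsilon_0$ lifts to an exact sequence of complexes $0\to P_\bullet\to R_\bullet\to Q_\bullet\to0$, where $R_\bullet$ is an $(\mathcal A,\mathcal B)$-resolution of $Y$.

*Proof.* By (1), $\operatorname{Ext}^2(\mathcal A,\mathcal B^\wedge_{n-1})=0$. For $i<n$ we have $X_{i+1}\in\mathcal B^\wedge_{n-1}$, and $Q_i\in\mathcal A$, using (2) when $i\ge1$. Also $X_{n+1}=0$. Thus
$$\operatorname{Ext}^2(Q_i,X_{i+1})=0\qquad(0\le i\le n).$$

Given $\varepsilon_i:0\to X_i\to Y_i\to Z_i\to0$, Lemma 4 now provides an exact sequence $0\to P_i\to R_i\to Q_i\to0$ mapping onto $\varepsilon_i$. Its kernel is the next sequence $\varepsilon_{i+1}$. Both ends of $\varepsilon_{n+1}$ vanish, so $Y_{n+1}=0$. Splicing gives the required sequence of complexes. Finally, $R_0\in\mathcal A$ and $R_1,\dots,R_n\in\mathcal B$ by closure under extensions. ∎

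The remaining assertion of [HMP, Theorem 4.11] is that the objects with an epic $\mathcal A$-precover with kernel in $\mathcal B^\wedge_{n-1}$ are closed under extensions. By Theorem 2, every object has such a precover.

## 4. Chain complexes

Suppose $\operatorname{Ext}^1(\mathcal A,\mathcal B)=0$. We use the following classes of complexes, modelled on those of Gillespie [G].

- $\operatorname{Ch}(\mathcal A)$ consists of the complexes with terms in $\mathcal A$.
- $\widetilde{\mathcal A}$ consists of the exact complexes with cycles in $\mathcal A$.
- $\operatorname{dg}\mathcal A$ consists of those $X\in\operatorname{Ch}(\mathcal A)$ for which the Hom complex $\mathcal Hom(X,Y)$ is exact for all $Y\in\widetilde{\mathcal B}$.
- $\operatorname{dg}\mathcal B$ consists of those $Y\in\operatorname{Ch}(\mathcal B)$ for which $\mathcal Hom(X,Y)$ is exact for all $X\in\widetilde{\mathcal A}$.

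In [HMP] the last two classes are written $\mathsf{Ch}_{\rm acy}(\mathcal A;\widetilde{\mathcal B})$ and $\mathsf{Ch}_{\rm acy}(\widetilde{\mathcal A};\mathcal B)$.

The next result is [HMP, Theorem 6.8], with the hypothesis "there are enough injectives, all in $\mathcal B$" weakened to $0\in\mathcal B$.

**Theorem 7.** Let $\mathcal B$ contain $0$ and be closed under extensions. If $(\operatorname{dg}\mathcal A,\widetilde{\mathcal B})$ or $(\widetilde{\mathcal A},\operatorname{dg}\mathcal B)$ is a left $n$-cotorsion pair in $\operatorname{Ch}(\mathcal C)$, then $(\mathcal A,\mathcal B)$ is one in $\mathcal C$.

*Proof.* Call the given pair $(\mathbb A,\mathbb B)$. Since $0\in\mathbb A$, we have $0\in\mathcal A$. Let $DM$ be the contractible complex $M\xrightarrow{1}M$ in degrees $1$ and $0$. Then $DM\in\mathbb A$ exactly when $M\in\mathcal A$, and likewise for $\mathbb B$ and $\mathcal B$. So $\mathcal A$ inherits closure under summands and extensions from $\mathbb A$.

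Let $e$ take a complex to its term in degree $0$. Since $\mathcal A$ and $\mathcal B$ are closed under extensions, $e\mathbb A\subseteq\mathcal A$ and $e\mathbb B\subseteq\mathcal B$. The functors $D$ and $e$ are exact and $eD=\mathrm{id}$. Hence $\operatorname{Ext}^i(M,N)$ is a retract of $\operatorname{Ext}^i(DM,DN)$, which gives the required vanishing. Applying $e$ to a sequence $(*)$ for $DC$ gives one for $C$. ∎

We turn to [HMP, Theorem 6.10]. It concerns a hereditary left $n$-cotorsion pair $(\mathcal A,\mathcal B)$ in a bicomplete abelian category, with $\mathcal B$ closed under extensions. For $n\ge2$ it also assumes:

> **(H)** $\mathcal C$ has enough injectives, they all lie in $\mathcal B$, and $\operatorname{Ext}^1(\mathcal B,\mathcal B^\wedge_{n-1})=0$.

It asserts that the following are left $n$-cotorsion pairs in $\operatorname{Ch}(\mathcal C)$.

- **Part (1):** the pair $(\operatorname{dg}\mathcal A,\widetilde{\mathcal B})$.
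- **Part (2),** when $\mathcal C$ has enough injectives: the pair $(\widetilde{\mathcal A},\operatorname{dg}\mathcal B)$ if $n=1$, and the pair $(\widetilde{\mathcal A},\operatorname{Ch}(\mathcal B))$ if $n\ge2$.

Here is part (1) for $n\ge2$, without bicompleteness or closure of $\mathcal B$ under extensions.

**Theorem 8.** Let $(\mathcal A,\mathcal B)$ be a hereditary left $n$-cotorsion pair satisfying (H). Then $\mathcal A=\mathcal C$, and $\mathcal B$ is the class of injectives. Consequently $(\operatorname{dg}\mathcal A,\widetilde{\mathcal B})$ is a left $n$-cotorsion pair.

*Proof.* By (2), $\mathcal B\subseteq\mathcal A$. Fix $B\in\mathcal B$. Since $0\in\mathcal B$, any object $X$ has an $(\mathcal A,\mathcal B)$-resolution, and all its terms lie in $\mathcal A$. As $\operatorname{Ext}^i(\mathcal A,B)=0$ for $1\le i\le n+1$, the connecting maps
$$0=\operatorname{Hom}(X_{n+1},B)\to\operatorname{Ext}^1(X_n,B)\to\cdots\to\operatorname{Ext}^{n+1}(X_0,B)$$
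are all onto. Thus $\operatorname{Ext}^{n+1}(-,B)=0$, and $B$ has an injective resolution $0\to B\to I^0\to\cdots\to I^n\to0$.

The $I^j$ lie in $\mathcal A$, so $I^0/B\in\mathcal A^\vee_{n-1}$. The dual of (1) gives $\operatorname{Ext}^1(I^0/B,B)=0$. Hence $B$ is a summand of $I^0$ and is injective. Theorem 2 now gives $\mathcal A=\mathcal C$.

The members of $\widetilde{\mathcal B}$ are therefore split exact complexes of injectives. Such complexes are contractible and are injective objects of $\operatorname{Ch}(\mathcal C)$ [W, Exercise 2.2.1, dualised]. So $\operatorname{dg}\mathcal A=\operatorname{Ch}(\mathcal C)$, the required Ext groups vanish, and identity maps provide the sequences $(*)$. ∎

## 5. The other parts of Theorem 6.10 are false

**Theorem 9.** There is a locally small, bicomplete abelian category $\mathcal M$ with enough projectives, and an object $S\in\mathcal M$, such that no complex $P$ of projectives has $H_m(P)\cong S$ for all $m\in\mathbb Z$.

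The category is a trivial extension in the sense of Fossum, Griffith and Reiten [FGR]. Ordinal-indexed vector spaces were used for a different counterexample by Rickard [R].

*Proof.* **Step 1: a functor.** Fix a field $k$. Let $\mathcal V$ be the category of families $V=(V_\alpha)$ of $k$-vector spaces, indexed by all ordinals, that vanish for all sufficiently large $\alpha$. Morphisms are families of linear maps. This category is locally small and abelian, and every short exact sequence in it splits. It has componentwise products and coproducts, because every set of ordinals is bounded.

Define $(FV)_0=0$ and
$$(FV)_\alpha=\varinjlim_{\beta<\alpha}\ \prod_{\beta\le\gamma<\alpha}V_\gamma\qquad(\alpha>0),$$
with the projections as transition maps. If $V_\gamma=0$ for $\gamma\ge\delta$, then $(FV)_\alpha=0$ for $\alpha>\delta$. So $F$ is an additive, hence exact, endofunctor of $\mathcal V$. Choosing a nonzero vector in each $V_\gamma$ shows that
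$$\alpha>0\ \text{ and }\ V_\gamma\ne0\text{ for all }\gamma<\alpha\quad\Longrightarrow\quad(FV)_\alpha\ne0.\tag{3}$$

**Step 2: the category.** The objects of $\mathcal M$ are pairs $(V,d)$ with $d:FV\to V$ and $d\circ Fd=0$. A morphism $(V,d)\to(W,d')$ is a map $f$ with $f\circ d=d'\circ Ff$. Since $F$ is exact, $\mathcal M$ is abelian and the forgetful functor $U:\mathcal M\to\mathcal V$ is exact and faithful.

Let $LV$ be $V\oplus FV$ with the structure map
$$FV\oplus F^2V\to V\oplus FV,\qquad(x,y)\mapsto(0,x).$$
The morphisms $LV\to(W,d')$ are exactly the maps $(f,\ d'\circ Ff)$ with $f:V\to W$. So $L$ is left adjoint to $U$, and each $LV$ is projective. The counit $LUX\to X$ is epic. Thus $\mathcal M$ has enough projectives, and every projective is a summand of some $LV$.

The product of objects $(V^i,d_i)$ is $\prod V^i$, with the structure map whose $i$-th component is $d_i\circ F(\mathrm{pr}_i)$. For coproducts, write each $X^i$ as the cokernel of a map $LV^i\to LW^i$. As $L$ preserves coproducts, the cokernel of the induced map $L(\bigoplus V^i)\to L(\bigoplus W^i)$ is a coproduct of the $X^i$. Hence $\mathcal M$ is bicomplete.

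**Step 3: a natural sequence.** For $X=(V,d)$, put $\overline X=\operatorname{coker}d\in\mathcal V$. Since $d\circ Fd=0$, the map $d$ factors through $\operatorname{coker}Fd=F\overline X$. This gives a natural sequence
$$0\to F\overline X\to UX\to\overline X\to0.\tag{4}$$
For $X=LV$ it is the split sequence $0\to FV\to V\oplus FV\to V\to0$. So it is exact for every projective $X$.

**Step 4: the contradiction.** Let $S$ be $k$ at the ordinal $0$ and zero elsewhere, with $d=0$. Suppose that $P$ is a complex of projectives with $H_m(P)\cong S$ for every $m$. Then (4) gives a short exact sequence of complexes
$$0\to F\overline P\to UP\to\overline P\to0.$$
Put $W^m=H_m(\overline P)\in\mathcal V$. At the ordinal $0$ the complex $F\overline P$ vanishes, and at every other ordinal the complex $UP$ is exact. Since $F$ commutes with homology, the long exact sequence gives
$$W^m_0\cong k,\qquad W^m_\alpha\cong(FW^{m-1})_\alpha\quad(\alpha>0).$$
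By (3) and transfinite induction on $\alpha$, for all $m\in\mathbb Z$ simultaneously, $W^m_\alpha\ne0$ for every ordinal $\alpha$. This contradicts $W^m\in\mathcal V$. ∎

**Corollary 10.** Part (1) of [HMP, Theorem 6.10] fails for $n=1$, and part (2) fails for every $n$.

*Proof.* Let $X$ be the complex with $S$ in every degree and zero differential.

The pair (projectives, all objects) is a hereditary complete cotorsion pair in $\mathcal M$. Part (1) would give an exact sequence $0\to E\to P\to X\to0$, with $E$ exact and $P$ a complex of projectives. Then $H_m(P)\cong S$ for all $m$, contradicting Theorem 9.

In $\mathcal M^{\rm op}$, the pair (all objects, injectives) satisfies the hypotheses of part (2) for every $n$. For the class $\mathcal B$ of injectives we have $\mathcal B^\wedge_{n-1}=\mathcal B$. So part (2) would give an exact sequence $0\to I\to E\to X\to0$, with $E$ exact and $I$ a complex of injectives. Viewed in $\mathcal M$, the complex $I$ has projective terms and homology $S$ in every degree. This again contradicts Theorem 9. ∎

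The same example gives negative answers to two questions left open in [HPSV].

- Their question (Q.1) asks whether every complex over a complete abelian category with enough injectives has a DG-injective resolution. The complex $X$ over $\mathcal M^{\rm op}$ has none.
- Gillespie's question, as stated in [HPSV, Question 6.1], asks whether a complete hereditary cotorsion pair in a bicomplete abelian category always induces complete cotorsion pairs of complexes. Both pairs in the proof above are counterexamples.

We know of no earlier counterexample to either question. The category $\mathcal M$ has no generating set, and the example does not affect the known results for Grothendieck categories.
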